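\documentclass{elsart}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\trace}{\mathop{\rm Tr}\nolimits}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{proposition}{Proposition}
\begin{document}
\begin{frontmatter}
\title{Heat trace inequalities for conformal metrics on the two-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Morpurgo conjectured that, at fixed area, the round metric minimises the heat trace on the two-sphere at every time.
We prove this, for all times at once, for every metric whose conformal factor lies in a fixed $L^\infty$-neighbourhood of $1$,
and we determine the exact order of the deficit for $t\le2$.
For area $4\pi$ and $t\ge2$ we prove the inequality for all metrics.
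\end{abstract}
\end{frontmatter}

\section{Introduction}
Many spectral invariants of a closed surface, such as its zeta function, its determinant and the free energy of a scalar field on it,
are integrals of the heat trace $Z_g(t)$ against a weight of one sign.
A comparison of two heat traces that is valid at all times therefore compares all these invariants simultaneously.
For the sphere, such a comparison was proposed by Morpurgo \cite{mor1,mor2}.
\begin{conjecture}\label{con}
Let $g$ be a metric of area $4\pi$ on the two-sphere, and $g_0$ the round one. Then $Z_g(t)\ge Z_{g_0}(t)$ for all $t>0$.
\end{conjecture}

For a given smooth metric, the inequality follows from the heat expansion \cite{MS} when $t$ is small,
and from Hersch's inequality \cite{hersch} when $t$ is large; both ranges depend on the metric.
Integrated versions are known for the determinant \cite{onofri,OPS} and for the regularised trace of the Green function \cite{mor2}.
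The closest earlier result is in \cite{mor1}, where the round metric is shown to be a local minimum
along smooth one-parameter families of conformal deformations.
Fischetti, Wallis and Wiseman \cite{FWW} also studied the second variation, and found numerical support for large axisymmetric deformations.
Recent work concerns the lowest eigenvalues \cite{KNPS,WZ}, or replaces the area constraint by a curvature bound \cite{LWX}.

In Section \ref{sec:main} we prove Conjecture \ref{con} for all metrics $Wg_0$ with $\|W-1\|_\infty\le\varepsilon$, where $\varepsilon$ is an absolute constant.
Nothing is assumed about derivatives of $W$, so the curvature may be arbitrarily large, of either sign, or undefined.
In the same section we prove the inequality for every metric when $t\ge2$.
Consequences for completely monotone functions, Bernstein functions and powers of the Laplacian are drawn in Section \ref{sec:power}.
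We do not prove the whole conjecture: the range $t<2$ remains open for metrics outside our neighbourhood.

Positivity of the second variation is not enough for such a result.
On spherical harmonics with eigenvalue $\lambda$, the second variation has size $t\lambda^2/(1+t\lambda)^3$,
whereas the obvious bound for the remainder is $t^{-1}\|W-1\|_\infty\|W-1\|_2^2$.
The remainder is therefore too large, both for $t\lambda\ll1$ and for $t\lambda\gg1$.
We show that the \textit{entire} deficit obeys a bound of the same order as the second variation, even for complex $W$.
Schwarz's lemma then controls the remainder.

\section{The heat trace and the resolvent}
This section fixes the notation, recalls some facts about the round sphere, and sets up a perturbation series.
The letters $c$ and $C$ denote positive absolute constants, which may change from line to line.

\subsection{Conformal metrics}
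Integrals and $L^p$-norms on the unit sphere $S$ refer to the uniform probability measure, and $d(x,y)$ is the geodesic distance.
The round Laplacian $\Delta\ge0$ has eigenvalues $\lambda_l=l(l+1)$, of multiplicity $2l+1$.
We write $a_l$ for the projection of a function $a$ onto the $l$-th eigenspace.

By uniformisation, a metric of area $4\pi$ is isometric to $Wg_0$ with $\int W=1$.
We allow any measurable $W$ that is bounded above and below by positive constants.
If $0=\nu_0<\nu_1\le\ldots$ are the eigenvalues of $\Delta\phi=\nu W\phi$, the heat trace is
$$
Z_W(t)=\sum_{j\ge0}e^{-t\nu_j}.
$$
Thus $Z_1$ is the round heat trace. Throughout, $W=1+a$.

The Jacobians of the M\"obius transformations of $S$ are the functions
\be
J(x)=\frac{1-\eta^2}{(1-\eta\,x\cdot e)^2},\qquad 0\le\eta<1,\quad e\in S. \label{eq:J}
\ee
We call $W$ \textit{balanced} if $a_1=0$.
By Hersch's lemma \cite{hersch}, there is a M\"obius transformation $\psi$, with Jacobian $J$, such that $\tilde W=(W\circ\psi)J$ is balanced.
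The densities $W$ and $\tilde W$ have the same spectrum.

Balancing preserves closeness to $1$. Indeed, $|\int xJ|\le\|W-1\|_\infty$.
The left-hand side is continuous in $\eta$, positive for $\eta>0$, and tends to $1$ as $\eta\to1$.
Hence $\eta$ and $\|\tilde W-1\|_\infty$ tend to $0$ with $\|W-1\|_\infty$.

\subsection{The round sphere}
Applying the residue theorem to $\tan\pi u$ in a sector gives the Abel--Plana type formula
\be
Z_1(t)=\frac{e^{t/4}}{t}-\sum_\pm\int_0^{e^{\pm i\theta}\infty}\frac{2u\,e^{-t(u^2-1/4)}}{1+e^{\mp2\pi iu}}\,du. \label{eq:AP}
\ee
One can take $\theta=\pi/4$ for $t>0$, and $\theta=\pi/6$ for $|\arg t|\le\pi/6$.
So $Z_1(t)-1/t$ is smooth up to $t=0$ in the latter sector. Its expansion begins with $1/3+t/15$; see \cite{MS}.

We use the standard bounds \cite{LY} for the heat kernel $p_s$ and its gradient,
\be
p_s(x,y)\le C(1+1/s)e^{-d(x,y)^2/5s},\qquad \|\nabla e^{-s\Delta}f\|_\infty\le Cs^{-1/2}\|f\|_\infty. \label{eq:LY}
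\ee

The resolvent $G_z=(\Delta+z)^{-1}$ is Hilbert--Schmidt, and its kernel is a conical function.
With $\kappa^2=z-1/4$ and $d=d(x,y)$, the Mehler--Dirichlet formula (\cite{NIST}, Chapter 14) gives
\be
G_z(x,y)=\sum_l\frac{(2l+1)P_l(\cos d)}{\lambda_l+z}
=\frac{\sqrt2}{\cosh\kappa\pi}\int_0^{\pi-d}\frac{\cosh\kappa\varphi\;d\varphi}{\sqrt{\cos\varphi+\cos d}}. \label{eq:mehler}
\ee
Products of two such kernels are described by the numbers
$$
c_{ijl}=\frac{(2i+1)(2j+1)}{2}\int_{-1}^1P_iP_jP_l.
$$
They are non-negative, vanish for $l>i+j$, and satisfy $\sum_jc_{ijl}=2i+1$.
In particular, the kernel $G_z(x,y)^2$ acts on the $l$-th eigenspace as multiplication by
$$
\Pi_l(z)=\sum_{i,j}\frac{c_{ijl}}{(\lambda_i+z)(\lambda_j+z)}.
$$
This is the Laplace transform of
$$
\chi_l(t)=\sum_{i,j}c_{ijl}\int_0^te^{-s\lambda_i-(t-s)\lambda_j}\,ds.
$$
Note that $\chi_0(t)=tZ_1(t)$.

For the rest of this section, let $0<t\le2$.
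Let $\Gamma$ consist of the rays $\arg z=\pm3\pi/4$, $|z|\ge4/t$, joined by the arc $|z|=4/t$, $|\arg z|\le3\pi/4$, and oriented upwards.
On $\Gamma$ we have $\|G_z\|\le C/|z|$, and
$$
\int_\Gamma|e^{tz}||z|^k|dz|\le Ct^{-k-1},\qquad 0\le k\le4.
$$

\begin{lemma}\label{lem:kernel}
There is an absolute constant $\gamma>0$ such that
$$
|G_{wz}(x,y)|\le CG_{2\gamma|z|}(x,y),\qquad z\in\Gamma,\quad |w-1|\le1/4.
$$
The integrable kernel $k_t(x,y)=t^{-2}G_{4\gamma/t}(x,y)^2$ satisfies
\be
\int k_t(x,y)\,d(x,y)^4\,dy\le Ct. \label{eq:moment}
\ee
\end{lemma}
\textit{Proof.}
We have $|wz|\ge3/2$ and $|\arg wz|\le5\pi/6$.
Hence $\sigma=\re(wz-1/4)^{1/2}$ satisfies $\sigma^2\ge2\gamma|z|$ for some $\gamma>0$.
By (\ref{eq:mehler}), $|G_{wz}|\le\coth(\pi\sigma)\,G_{\sigma^2+1/4}$ pointwise.
Since $G_m=\int_0^\infty e^{-ms}p_s\,ds$ decreases in $m>0$, the first claim follows.

By (\ref{eq:LY}), $\|d(x,\cdot)^2p_s(x,\cdot)\|_2\le Cs^{1/2}$.
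Minkowski's inequality gives $\|d(x,\cdot)^2G_m(x,\cdot)\|_2\le Cm^{-3/2}$, which proves (\ref{eq:moment}).
\qed

\subsection{The perturbation series}
For bounded complex functions $b_1,\ldots,b_n$ and $|w-1|\le1/4$, define
$$
M_n^w(b_1,\ldots,b_n)(x)=\frac{t}{2\pi i}\int_\Gamma e^{tz}(-z)^{n+1}\,(G_{wz}b_1G_{wz}\cdots b_nG_{wz})(x,x)\,dz.
$$
The kernels occurring here are continuous, because $x\mapsto G_z(x,\cdot)$ is continuous into $L^2$.
We abbreviate $[f](x)=\int k_t(x,y)f(y)\,dy$.

\begin{lemma}\label{lem:multi}
There is an absolute constant $C_0$ with the following property.
If $I\subset\{1,\ldots,n\}$ and the exponents $q_i\in[1,\infty)$ satisfy $\sum_{i\in I}1/q_i=1$, then
$$
|M_n^w(b_1,\ldots,b_n)|\le C_0^n\prod_{i\notin I}\|b_i\|_\infty\sum_{i\in I}[\,|b_i|^{q_i}].
$$
\end{lemma}
\textit{Proof.}
Put $m=\gamma|z|$. Write the diagonal value as an integral over $y_1,\ldots,y_n$, bound each resolvent kernel by $CG_{2m}$, and use
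$\prod_{i\in I}|b_i(y_i)|\le\sum_{i\in I}|b_i(y_i)|^{q_i}$.
In the $i$-th term, integration over all variables but $y_i$ leaves the kernels of the operator powers $G_{2m}^i$ and $G_{2m}^{n+1-i}$ at $(x,y_i)$.
As $G_m=\sum_{j\ge1}m^{j-1}G_{2m}^j$, their product is at most $m^{1-n}G_m(x,y_i)^2$.
Finally, use $G_m\le G_{4\gamma/t}$ and integrate over $\Gamma$.
\qed

Fix $\varepsilon_0\le1/8$ such that $4C_0\varepsilon_0\le1$ and $4\varepsilon_0\|zG_{wz}\|\le1$ for all $z,w$ as above.
For complex $a$ with $\|a\|_\infty\le\varepsilon_0$, the series
$$
R(a)=\sum_{n\ge1}M_n^1(a,\ldots,a),\qquad
F(a)=\sum_{n\ge1}\frac1{n+1}\int a\,M_n^1(a,\ldots,a)
$$
converge and depend holomorphically on $a\in L^\infty$. Cyclicity of the trace gives
\be
DF(a)b=\int b\,R(a). \label{eq:DF}
\ee
In terms of $G_z^W=(\Delta+zW)^{-1}=\sum_{n\ge0}(-zG_za)^nG_z$,
\be
R(a)(x)=-\frac{t}{2\pi i}\int_\Gamma e^{tz}z\,(G_z^W-G_z)(x,x)\,dz. \label{eq:R}
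\ee

We can equally well expand $G_z^W$ about a constant $w$ with $|w-1|\le\varepsilon_0$.
Putting $r(w)=-tw^{-2}Z_1'(t/w)$ and $b=W-w$, this gives
\be
r(1)+R(a)=r(w)+\sum_{n\ge1}M_n^w(b,\ldots,b). \label{eq:reexp}
\ee
By (\ref{eq:AP}), $|r(w)-1/t|\le Ct$ for $|w-1|\le1/4$. Cauchy's estimate yields
\be
|r'(w)|\le Ct,\qquad |w-1|\le1/8. \label{eq:rprime}
\ee

\begin{lemma}\label{lem:real}
Let $a$ be real with $\|a\|_\infty\le\varepsilon_0$, and let the eigenfunctions $\phi_j$ be real and orthonormal in $L^2(W)$. Then
\be
r(1)+R(a)=t\sum_j\nu_je^{-t\nu_j}\phi_j^2. \label{eq:density}
\ee
If also $\int a=0$, then $F(a)=Z_W(t)-Z_1(t)$, and the quadratic term of $F(a)$ is
\be
Q(a)=\frac t2\sum_l\chi_l''(t)\,\|a_l\|_2^2. \label{eq:Q}
\ee
\end{lemma}
\textit{Proof.}
The kernel of $G_z^W$ is $\sum_j\phi_j(x)\phi_j(y)/(\nu_j+z)$, so (\ref{eq:density}) follows from (\ref{eq:R}) by taking residues.

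Along $W=1+\eta a$, $0\le\eta\le1$, the eigenvalues can be arranged in analytic branches, with $d\nu_j/d\eta=-\nu_j\int a\phi_j^2$ (\cite{kato}, Chapter VII).
Therefore $dZ_W/d\eta=\int a\,(r(1)+R(\eta a))=dF(\eta a)/d\eta$, and we integrate from $0$ to $1$.

Lastly, $M_1^1$ multiplies the $l$-th eigenspace by $\frac t{2\pi i}\int_\Gamma e^{tz}z^2\Pi_l(z)\,dz=t\chi_l''(t)$.
\qed

\section{Main Results\label{sec:main}}
We will measure the deviation from the round metric by
$$
N_t(a)=\sum_l\frac{t\lambda_l^2}{(1+t\lambda_l)^3}\,\|a_l\|_2^2.
$$
First we bound $Q$ from below by $N_t$, and then we bound $|F|$ from above by $N_t$.

\subsection{Scalar inequalities}
The sign of the second variation is known from \cite{mor1}. What we need is its exact order, uniformly in $l$ and $t$.
We obtain both from a recurrence, which comes from the classical third-order equation for the square of a Legendre function.
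Put
$$
\alpha_n=\frac{n^2-1}{4},\qquad \theta_n=\Big(\frac{n-1}{n}\Big)^2.
$$

\begin{lemma}\label{lem:rec}
The functions $\chi_n$ are smooth on $[0,\infty)$, and $\chi_1=1$. For $n\ge2$,
\be
\chi_n'+\alpha_n\chi_n=\theta_n\,(\chi_{n-2}'+\alpha_{n-1}\chi_{n-2}). \label{eq:rec}
\ee
Moreover, $\chi_n(0)=1$, $\chi_n'(0)=-(\lambda_n-2)/6$ and $\chi_n''(0)=(\lambda_n-2)^2/30$.
\end{lemma}
\textit{Proof.}
Let $z>0$ and write $G_z(x,y)=g(u)$ with $u=x\cdot y$. Put $\delta=(1-u^2)\,d/du$ and $V=z(1-u^2)$.
Then $\delta^2g=Vg$, the function $g$ is smooth at $-1$ and logarithmic at $1$, and $\delta g\to z\int_{-1}^1g=2$ as $u\to1$.
For a polynomial $P$, the function
$$
B=P\,((\delta g)^2-Vg^2)-(\delta P)\,g\,\delta g+\tfrac12(\delta^2P)\,g^2
$$
satisfies $2\delta B=g^2(\delta^3P-4V\delta P-2P\delta V)$, and has the limits $0$ at $-1$ and $4P(1)$ at $1$.
For $P=P_l$, Legendre's equation and recurrences give
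\begin{align*}
\frac{\delta^3P-4V\delta P-2P\delta V}{1-u^2}
&=-(\lambda_l+4z)(1-u^2)P_l'+(2\lambda_l+4z)uP_l\\
&=\frac{4}{2l+1}\Big((l+1)^2(z+\alpha_{l+1})P_{l+1}-l^2(z+\alpha_l)P_{l-1}\Big).
\end{align*}
Multiply by $g^2$, integrate over $[-1,1]$, and put $n=l+1$. The result is
$$
n^2(z+\alpha_n)\Pi_n-(n-1)^2(z+\alpha_{n-1})\Pi_{n-2}=2n-1.
$$
For $n=1$ this says that $\Pi_1=1/z$. For $n\ge2$ it is the Laplace transform of (\ref{eq:rec}) with $\chi_n(0)=\chi_{n-2}(0)=1$.
Smoothness and the initial values now follow by induction, starting from $\chi_1=1$ and $\chi_0=1+t/3+t^2/15+O(t^3)$.
\qed

Write $y_n=\chi_n''$. These functions satisfy (\ref{eq:rec}) as well.
The next lemma starts an induction over even $n$.

\begin{lemma}\label{lem:base}
For all $t\ge0$, $y_2'+2y_2\ge0$.
\end{lemma}
\textit{Proof.}
Let first $t\le1$. We multiply (\ref{eq:AP}) by $t$, take $\theta=\pi/4$, and differentiate three times.
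On the rays $u=\rho e^{\pm i\pi/4}$ we have
$$
|e^{-t(u^2-1/4)}|\le e^{1/4},\qquad |u^2-\tfrac14|^2=\rho^4+\tfrac1{16},\qquad |1+e^{\mp2\pi iu}|\ge0.9\,e^{\beta\rho},
$$
where $\beta=\sqrt2\,\pi$. The last bound holds because $e^{-s}\cos s\ge-0.1$ for $s\ge0$. Hence
\begin{align*}
-\chi_0'''&\le\frac{4e^{1/4}}{0.9}\int_0^\infty\rho\,\Big(\rho^4+\frac1{16}\Big)\Big(\rho^2+\frac{13}{4}\Big)e^{-\beta\rho}\,d\rho\\
&=\frac{4e^{1/4}}{0.9}\Big(\frac{5040}{\beta^8}+\frac{390}{\beta^6}+\frac{3}{8\beta^4}+\frac{13}{64\beta^2}\Big)<\frac35,
\end{align*}
the last bracket being less than $0.1$. By (\ref{eq:rec}), $y_2'+\frac34y_2=\frac14\chi_0'''\ge-\frac3{20}$.
Since $y_2(0)=\frac8{15}$, we get $y_2\ge\frac{11}{15}e^{-3/4}-\frac15>0.14$.
Therefore $y_2'+2y_2\ge-\frac3{20}+\frac54y_2>0$.

For $t\ge1$ we use the series
$$
\chi_2=\sum_l(A_lt+B_l)e^{-t\lambda_l},\qquad A_l=\frac{(2l+1)\lambda_l}{4\lambda_l-3},\quad B_l=\frac{3(2l+1)}{(4\lambda_l-3)^2}.
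$$
To verify it, note that it solves $4\chi_2'+3\chi_2=\chi_0'$ term by term, and tends to $\frac14+\frac34$ as $t\to0$ (the sum of the $B_l$ telescopes).
It gives
$$
y_2'+2y_2=\sum_le^{-t\lambda_l}\Big(A_l(3\lambda_l^2-4\lambda_l)-(A_lt+B_l)\lambda_l^2(\lambda_l-2)\Big).
$$
The term $l=0$ vanishes, and the term $l=1$ is $\frac{24}5e^{-2t}$.
For $l\ge2$ we have $A_l(3\lambda_l^2-4\lambda_l)\ge B_l\lambda_l^2(\lambda_l-2)$, and $te^{-t(\lambda_l-2)}$ decreases for $t\ge1$. Thus
$$
e^{2t}(y_2'+2y_2)\ge\frac{24}5-\sum_{l\ge2}A_l\lambda_l^2(\lambda_l-2)e^{2-\lambda_l}>4.8-3.77-0.13-0.01>0.
$$
The three numbers subtracted bound the terms $l=2$, $l=3$ and $l\ge4$.
\qed

\begin{proposition}\label{prop:second}
For $n\ge2$ and $0<t\le2$,
$$
\chi_n''(t)\ge\frac{c\,\lambda_n^2}{(1+t\lambda_n)^3}.
$$
Consequently, $Q(a)\ge cN_t(a)$ if $a$ is real and $a_0=a_1=0$.
\end{proposition}
\textit{Proof.}
Put $e_k=y_k'+\alpha_{k+1}y_k$, so that
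\be
y_k'+\alpha_ky_k=\theta_ke_{k-2},\qquad e_k=\theta_ke_{k-2}+\frac{2k+1}4\,y_k. \label{eq:ye}
\ee
If $e_{k-2}\ge0$ on $[0,t]$ and $y_k(0)\ge0$, then (\ref{eq:ye}) gives $y_k\ge0$ and $e_k\ge0$ on $[0,t]$.
Since $e_1=0$, and $e_2\ge0$ by Lemma \ref{lem:base}, we conclude that $e_k\ge0$ for all $k\ge1$. Therefore
$$
y_k(s)\ge\frac{(\lambda_k-2)^2}{30}\,e^{-\alpha_{k+1}s},\qquad 0\le s\le t.
$$
Choose an integer $m$, of the same parity as $n$, with $4\le m-t^{-1/2}\le6$.
Then $y_k\ge ck^4$ on $[0,t]$ for $2\le k\le m$. This settles the case $n\le m$.

Now let $n>m$. Iterate the second identity in (\ref{eq:ye}) over those $k\in(m/2,m]$ that have the parity of $m$.
The products of the $\theta_k$ that occur are bounded below, so $e_m\ge cm^6$ on $[0,t]$.
The constant functions $1/\lambda_k$ solve (\ref{eq:rec}) for $k\ge3$.
Hence $\tilde y_k=y_k-c'm^6/\lambda_k$ and $\tilde e_k=\tilde y_k'+\alpha_{k+1}\tilde y_k$ again satisfy (\ref{eq:ye}).
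If the absolute constant $c'>0$ is small, then $\tilde e_m\ge0$ on $[0,t]$, and $\tilde y_k(0)\ge0$ for all $k\ge m$.
The same induction gives $\tilde y_n(t)\ge0$, that is, $y_n(t)\ge c'm^6/\lambda_n\ge c'/(t^3\lambda_n)$.
\qed

\subsection{A trace inequality near the round metric}
In this subsection $0<t\le2$, and $a$ is complex unless stated otherwise.
The first lemma deals with high frequencies. It involves the norm
$$
\|b\|_-^2=\sum_l\frac{\|b_l\|_2^2}{1+t\lambda_l}.
$$

\begin{lemma}\label{lem:high}
If $\|a\|_\infty\le\varepsilon_0$ and $b\in L^\infty$, then $|D^2F(a)(b,b)|\le Ct^{-1}\|b\|_-^2$.
\end{lemma}
\textit{Proof.}
By (\ref{eq:DF}) and (\ref{eq:R}),
$$
D^2F(a)(b,b)=\frac t{2\pi i}\int_\Gamma e^{tz}z^2\,\trace(bG_z^WbG_z^W)\,dz.
$$
Put $\mu=1/t$, $G=G_\mu$ and $U=\mu-zW$. The resolvent identity gives
$$
G_z^W=G+GAG,\qquad A=U+UG_z^WU,\qquad\|A\|\le C|z|.
$$
The term $\trace(bGbG)$ does not depend on $z$, so it contributes nothing to the integral.
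Let $H$ be the squared Hilbert--Schmidt norm of $G^{1/2}bG$, which is also that of its transpose $GbG^{1/2}$.
The remaining terms satisfy
$$
|\trace(bGbGAG)|\le\|A\|H,\qquad|\trace(bGAGbGAG)|\le t\|A\|^2H.
$$
Integrating over $\Gamma$, we find $|D^2F(a)(b,b)|\le Ct^{-3}H$.

If $c_{ijl}\ne0$, then $\max(\lambda_i,\lambda_j)\ge\lambda_l/4$. Hence
\begin{align*}
H&=\sum_l\|b_l\|_2^2\sum_{i,j}\frac{c_{ijl}}{(\lambda_i+\mu)(\lambda_j+\mu)^2}\\
&\le\sum_l\frac{8\|b_l\|_2^2}{\lambda_l+\mu}\sum_i\frac{2i+1}{(\lambda_i+\mu)^2}\le Ct^2\|b\|_-^2.
\end{align*}
\qed

The second lemma deals with low frequencies. It shows that $R$, whose natural size is $1/t$, is of size $t$ on smooth functions.
It matters that the bound is linear in the Sobolev norm.

\begin{lemma}\label{lem:low}
If $a$ is smooth, $\int a=0$ and $\|a\|_\infty\le\varepsilon_0$, then $\|R(a)\|_2\le Ct\|\Delta^2a\|_2$.
\end{lemma}
\textit{Proof.}
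Fix $x\in S$, and use normal coordinates $y=\exp_xv$, $|v|<\pi$.
Write $M_n$ for the value of $M_n^w$ at $x$, where $|w-1|\le\varepsilon_0$.
These multilinear forms are invariant under the orthogonal group acting on $v$.
In particular, they vanish on homogeneous polynomials whose degrees add up to an odd number.

We first show that
\be
M_1(v_iv_j)=O(t),\qquad M_2(v_i,v_j)=O(t). \label{eq:weight2}
\ee
By invariance, both are multiples of $\delta_{ij}$.
From (\ref{eq:reexp}) and (\ref{eq:rprime}), $M_1(1)=r'(w)=O(t)$.
Also $M_1(\cos|v|)=0$, because $\cos|v|$ is a spherical harmonic of degree $1$ and $z^2\Pi_1(wz)=z/w$ is entire.
Now $\cos|v|=1-|v|^2/2+O(|v|^4)$. So the first claim follows from Lemma \ref{lem:multi} and (\ref{eq:moment}).

For the second claim, let $\xi=y\cdot e$, where $e\perp x$ is the first coordinate direction, and let $J$ be as in (\ref{eq:J}).
For real $w$, the metrics $wJg_0$ and $wg_0$ are isometric, so the function (\ref{eq:density}) belonging to $wJ$ is the constant $r(w)$.
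We have $J=1+2\eta\xi+\eta^2(3\xi^2-1)+O(\eta^3)$. The coefficient of $\eta^2$ in (\ref{eq:reexp}) therefore gives
$$
M_1(3\xi^2-1)+4wM_2(\xi,\xi)=0.
$$
This holds for real $w$ near $1$, and so, by analyticity, for complex $w$ too.
Since $\xi=v_1+O(|v|^3)$, replacing $\xi$ by $v_1$ changes each term by $O(t)$; for $M_2$, use the exponents $(4,4/3)$ in Lemma \ref{lem:multi}.
This proves (\ref{eq:weight2}).

Now apply (\ref{eq:reexp}) with $w=W(x)$ and $b=a-a(x)$.
For $1\le k\le4$, let $E_k$ be the remainder of $a$ after its Taylor polynomial of degree $k-1$ in $v$, and let $L$ be the linear Taylor term.
Thus $b=E_1=L+E_2$. Omitting the terms of odd degree, we have
\begin{align*}
M_1(b)&=\tfrac12M_1(\nabla^2a(x)(v,v))+M_1(E_4),\\
M_2(b,b)&=M_2(L,L)+M_2(L,E_3)+M_2(E_3,L)+M_2(E_2,E_2),\\
M_3(b,b,b)&=M_3(E_2,b,b)+M_3(L,E_2,b)+M_3(L,L,E_2).
\end{align*}
The first terms of the first two lines are controlled by (\ref{eq:weight2}).
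To all other terms we apply Lemma \ref{lem:multi}, with exponent $4/k$ for $E_k$ and exponent $4$ for $L$.
For $n\ge4$, that lemma gives $|M_n(b,\ldots,b)|\le4C_0^n(2\varepsilon_0)^{n-4}[\,|E_1|^4]$, which is summable.
Together with (\ref{eq:rprime}), this yields
\be
|R(a)(x)|\le Ct\big(|a|+|\nabla a|^2+|\nabla^2a|+|\nabla a|^4\big)(x)+C\sum_{k=1}^4[\,|E_k|^{4/k}](x). \label{eq:point}
\ee

By Taylor's formula and Jensen's inequality,
$$
|E_k|^{4/k}\le|v|^4\int_0^1|\nabla^ka|^{4/k}(\exp_xsv)\,ds.
$$
So $[\,|E_k|^{4/k}](x)$ is bounded by a superposition of means of $|\nabla^ka|^{4/k}$ over circles centred at $x$.
The weights do not depend on $x$, and their total is at most $Ct$ by (\ref{eq:moment}).
Circular means are contractions on $L^2$. The $L^2$-norm of the $k$-th term in (\ref{eq:point}) is therefore at most $Ct\|\nabla^ka\|_{8/k}^{4/k}$.

We conclude with the Gagliardo--Nirenberg inequalities (\cite{hamilton}, Section 12)
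$$
\|\nabla^ka\|_{8/k}^{4/k}\le C\|a\|_\infty^{4/k-1}\|a\|_{H^4},\qquad\|\nabla a\|_4^2\le C\|a\|_\infty\|a\|_{H^2},
$$
and the elliptic estimate $\|a\|_{H^4}\le C\|\Delta^2a\|_2$ for functions of mean zero.
\qed

\begin{proposition}\label{prop:upper}
There is an absolute constant $\varepsilon_1>0$ such that $|F(a)|\le CN_t(a)$ for all complex $a$ with $\int a=0$ and $\|a\|_\infty\le\varepsilon_1$.
\end{proposition}
\textit{Proof.}
Put $u_s=(2e^{-s\Delta}-e^{-2s\Delta})a$. This is smooth, has mean zero, is bounded by $3\varepsilon_1$, and tends to $0$ uniformly as $s\to\infty$.
By the spectral theorem,
$$
\|\Delta^2u_s\|_2\le2\|\Delta^2e^{-s\Delta}a\|_2,\qquad\|\partial_su_s\|_2\le2s\|\Delta^2e^{-s\Delta}a\|_2.
$$
Hence (\ref{eq:DF}) and Lemma \ref{lem:low} give
\begin{align*}
|F(u_t)|&\le\int_t^\infty\|R(u_s)\|_2\|\partial_su_s\|_2\,ds\\
&\le Ct\sum_l\lambda_l^4\|a_l\|_2^2\int_t^\infty se^{-2s\lambda_l}\,ds\le CN_t(a).
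\end{align*}
The rest of $a$ is $b=a-u_t=(1-e^{-t\Delta})^2a$, and it satisfies $\|b\|_-^2\le CtN_t(a)$.
By Lemma \ref{lem:high} and Taylor's formula,
$$
\Big|F(a)-F(u_t)-\int bR(u_t)\Big|\le CN_t(a).
$$
By the Cauchy--Schwarz inequality, it remains to prove that
\be
\|R(u_t)\|_2^2+t\|\nabla R(u_t)\|_2^2\le Ct^{-1}N_t(a). \label{eq:H1}
\ee
Lemma \ref{lem:low} bounds the first term by $Ct^2\sum_l\lambda_l^4e^{-2t\lambda_l}\|a_l\|_2^2$, which suffices.

For the second term, let $X$ be one of the three standard generators of rotations, and put $h=\sqrt t\,Xu_t$.
Since $R$ commutes with rotations, $\sqrt t\,XR(u_t)=DR(u_t)h$.
By (\ref{eq:LY}), $\|u_t\|_\infty+\|h\|_\infty\le\varepsilon_0$ if $\varepsilon_1$ is small.
Cauchy's estimate and Lemma \ref{lem:low} then give
$$
\|DR(u_t)h\|_2^2\le\max_{|\eta|=1}\|R(u_t+\eta h)\|_2^2\le Ct^2\sum_l(1+t\lambda_l)\lambda_l^4e^{-2t\lambda_l}\|a_l\|_2^2.
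$$
This is again at most $Ct^{-1}N_t(a)$. Summing over the three generators proves (\ref{eq:H1}).
\qed

We can now determine the deficit up to absolute constants.

\begin{theorem}\label{th:small}
There is an absolute constant $\varepsilon_2>0$ with the following property.
If $W=1+a$ is real and balanced, $\int W=1$ and $\|a\|_\infty\le\varepsilon_2$, then
$$
cN_t(a)\le Z_W(t)-Z_1(t)\le CN_t(a),\qquad0<t\le2.
$$
\end{theorem}
\textit{Proof.}
We may assume $a\ne0$. The function $f(\eta)=F(\eta a)/\eta^2$ is holomorphic for $|\eta|\le\varepsilon_1/\|a\|_\infty$, with $f(0)=Q(a)$.
By Proposition \ref{prop:upper} it is bounded there by $CN_t(a)$. Schwarz's lemma, applied to $f-f(0)$, gives
$$
|F(a)-Q(a)|\le C\|a\|_\infty N_t(a).
$$
For small $\varepsilon_2$, the theorem follows from Lemma \ref{lem:real} and Propositions \ref{prop:second} and \ref{prop:upper}.
\qed

\subsection{Large times}
For large $t$, no closeness to the round metric is needed.
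We use convexity in the reciprocal eigenvalues, as in \cite{LM}, together with a remainder term in Hersch's inequality.
Remainders in the $H^{-1}$-norm were first obtained in \cite{KNPS}.
The short derivation below multiplies the density by the coordinate functions, a device used in \cite{FL}.

\begin{theorem}\label{th:large}
Let $\int W=1$ and $t\ge2$. Then $Z_W(t)\ge Z_1(t)$, with equality only if $W$ is of the form (\ref{eq:J}).
\end{theorem}
\textit{Proof.}
We may take $W$ balanced and $a\ne0$. If $\nu_1<1$, then
$$
Z_W(t)>1+e^{-t}>1+4e^{-2t}>Z_1(t).
$$
So assume that $\nu_1\ge1$, and put
$$
E=\sum_{l\ge2}\frac{\|a_l\|_2^2}{\lambda_l}>0,\qquad s_n=\sum_{j=1}^{n(n+2)}\frac1{\nu_j}-\sum_{l=1}^n\frac{2l+1}{\lambda_l}.
$$

The numbers $1/\nu_j$, $j\ge1$, are the eigenvalues of the form $\int u^2W-(\int uW)^2$ relative to $\int|\nabla u|^2$.
Ky Fan's maximum principle, applied to the spherical harmonics of degrees $1,\ldots,n$, and the addition theorem give $s_n\ge-E$.

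The same numbers are the eigenvalues of the form $\|\Delta^{-1/2}(uW)\|_2^2$ relative to $\int u^2W$, on the functions with $\int uW=0$.
After a rotation, the coordinates satisfy $\int x_ix_jW=m_i\delta_{ij}$, where $\sum_im_i=1$.
The degree one part of $x_iW$ is then $3m_ix_i$. The identity $(2k+1)uP_k=kP_{k-1}+(k+1)P_{k+1}$ shows that
$$
\sum_i\|(x_ia)_{l+1}\|_2^2\ge\frac{l+1}{2l+1}\,\|a_l\|_2^2.
$$
Using the $x_i$ as trial functions, and $m_i\le1$, we obtain
$$
s_1\ge\sum_{l\ge2}\frac{\|a_l\|_2^2}{(2l+1)(l+2)}\ge\frac3{10}\,E.
$$

The function $u\mapsto e^{-t/u}$ is convex on $(0,t/2]$, an interval that contains all $1/\nu_j$ and $1/\lambda_l$ with $j,l\ge1$.
Its slopes at the points $1/\lambda_l$ are $d_l=t\lambda_l^2e^{-t\lambda_l}$, and they decrease in $l$.
The tangent inequality and summation by parts give
$$
Z_W(t)-Z_1(t)\ge(d_1-d_2)\,\frac3{10}E-d_2E>0,
$$
because $d_2/d_1=9e^{-4t}<0.01$.
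\qed

Combining the two ranges of $t$ gives our main result.

\begin{theorem}\label{th:main}
There is an absolute constant $\varepsilon>0$ such that every real measurable $W$ with $\int W=1$ and $\|W-1\|_\infty\le\varepsilon$ satisfies
$$
Z_W(t)\ge Z_1(t)\qquad\mbox{for all }t>0.
$$
Equality holds for some $t$ only if $W$ is of the form (\ref{eq:J}), that is, only if $Wg_0$ is round.
\end{theorem}
\textit{Proof.}
If $\varepsilon$ is small, the balanced density $\tilde W$ satisfies $\|\tilde W-1\|_\infty\le\varepsilon_2$.
Apply Theorem \ref{th:small} for $t\le2$ and Theorem \ref{th:large} for $t\ge2$.
\qed

A smooth metric of area $4\pi$ whose curvature $K$ is uniformly close to $1$ can be written as $Wg_0$ with
$\|W-1\|_\infty\le C\|K-1\|_\infty$; see \cite{KS}.
Hence Conjecture \ref{con} holds, in particular, for all sufficiently pinched metrics.

\section{Inequalities for other functions of the Laplacian\label{sec:power}}
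An inequality for exponentials passes to completely monotone functions and Bernstein functions through their integral representations \cite{SSV};
for matrix traces this was done in \cite{aud}.
We write $\Delta_W=W^{-1}\Delta$, and $\trace'$ for the sum over non-zero eigenvalues.

\begin{corollary}\label{cor:cm}
Let $W$ be as in Theorem \ref{th:main}. If $f$ is completely monotone, then
$$
\trace' f(\Delta_W)\ge\trace' f(\Delta)
$$
in $[0,\infty]$. If $W$ is also smooth and $f(x)=\int_{(0,\infty)}(1-e^{-tx})\,\mu(dt)$ is a Bernstein function, then
$$
\lim_{s\downarrow0}\Big(\trace f(\Delta_W)e^{-s\Delta_W}-\trace f(\Delta)e^{-s\Delta}\Big)\le0.
$$
\end{corollary}
\textit{Proof.}
For the first claim, integrate $Z_W-1\ge Z_1-1$ against the measure representing $f$.

For smooth $W$, the heat expansion \cite{MS} shows that $D=Z_W-Z_1$ is bounded and Lipschitz on $[0,\infty)$, with $D(0)=0$.
The expression under the limit equals $\int(D(s)-D(s+t))\,\mu(dt)$.
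As $\min(1,t)$ is $\mu$-integrable, it converges to $-\int D(t)\,\mu(dt)\le0$.
\qed

For powers, Theorem \ref{th:small} also supplies a remainder.
Let $\zeta_W(s)$ be the meromorphic continuation of $\trace'\Delta_W^{-s}$.

\begin{corollary}
Let $W$ be smooth and as in Theorem \ref{th:small}. For every $s>-1$ there is a constant $c_s>0$, depending only on $s$, such that
$$
\Gamma(s)\,\big(\zeta_W(s)-\zeta_1(s)\big)\ge c_s\sum_{l\ge2}\lambda_l^{1-s}\|a_l\|_2^2.
$$
At $s=0$ and $s=1$ the left-hand side is defined by continuity.
\end{corollary}
\textit{Proof.}
Since $Z_W-Z_1=O(t)$ as $t\to0$, the left-hand side equals $\int_0^\infty t^{s-1}(Z_W-Z_1)\,dt$ for $s>-1$.
By Theorem \ref{th:large} we may discard the range $t\ge2$. By Theorem \ref{th:small}, what remains is at least
$$
c\sum_{l\ge2}\lambda_l^{1-s}\|a_l\|_2^2\int_0^{2\lambda_l}\frac{u^s\,du}{(1+u)^3}.
$$
\qed

For $s=-1/2$ this says that, within the neighbourhood, the round metric maximises the Casimir energy $\frac12\zeta_W(-\frac12)$ studied in \cite{FWW},
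with a deficit that controls the squared $H^{3/2}$-norm of $W-1$.

We have not computed $\varepsilon$. Smallness of $W-1$ is used both to sum the perturbation series and to apply Schwarz's lemma,
so Conjecture \ref{con} for general metrics and $t<2$ will require a different argument.

\end{document}
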